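\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\renewcommand{\P}{\mathsf P}
\newcommand{\R}{\mathsf R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\W}{\mathsf W_2}
\newcommand{\Semi}{\mathsf S}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\q}{\mathsf q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ps}{\mathcal P_s(\Gamma)}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\eins}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

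\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp dimensional EVI for stationary point processes]{A sharp dimensional evolution variational inequality for free and interacting stationary point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Huesmann, Jalowy and M\"uller showed that independent Brownian particles started from a stationary point process on $\IR^d$ satisfy the Evolution Variational Inequality (EVI) for the specific entropy. We prove the dimensional form of this inequality. The dimension parameter is $d$, and the bound cannot be lowered at any value of the entropy difference. The inequality needs no assumption on the entropies. It extends, in every dimension, to all semiconvex interactions of finite range, among them the soft Widom--Rowlinson model at every activity, and semiconvexity is necessary. For free particles we deduce concavity of the entropy power, a dimensional HWI inequality, de Bruijn's identity, and necessary and sufficient conditions for convergence to the Poisson process in specific entropy and in transport distance.
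\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heat equation is the gradient flow of the entropy in Wasserstein space \cite{JKO}, and a particularly strong way to express this is an Evolution Variational Inequality (EVI). Erbar, Huesmann, Jalowy and M\"uller \cite{EHJM} proved such an inequality for infinitely many independent Brownian particles with a translation invariant law, measuring entropy and transport cost per unit volume. Their inequality has no dimension term. It also leaves out interacting particles, to which they expect the gradient flow interpretation to extend.

This paper addresses both points. A system of $k$ particles has dimension $dk$, so one might expect all dimensional information to be lost as $k\to\infty$. But the entropy is of order $k$ too, and the dimension per particle survives. We find the resulting optimal inequality and prove it for every finite range interaction whose Hessian is bounded below.

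\subsection{Transport distance and specific entropy}

Let $\Gamma$ be the space of locally finite counting measures on $\IR^d$ with the vague topology. Write $\theta_z\xi=\xi(\cdot+z)$ and $\Lambda_n=[-n/2,n/2]^d$, and let $\Ps$ be the set of laws of stationary point processes of intensity one. A \emph{stationary matching} of $\P,\R\in\Ps$ is a random counting measure $\sum_i\delta_{(x_i,y_i)}$ whose law is invariant under diagonal shifts, with $\sum_i\delta_{x_i}\sim\P$ and $\sum_i\delta_{y_i}\sim\R$. Set
\[
\W^2(\P,\R)=\inf\IE\sum_{x_i\in\Lambda_1}|x_i-y_i|^2,
\qquad
\cE(\P)=\lim_{n\to\infty}\frac{\ent(\P_{\Lambda_n}|\Poi_{\Lambda_n})}{n^d}.
\]
The infimum runs over stationary matchings, $\Poi$ is the unit Poisson process, and subscripts denote restrictions. We use the following facts from \cite[Sections 2 and 3.1]{EHJM}. The function $\W$ agrees with the distance introduced there. It is an extended geodesic metric, and convergence in $\W$ implies weak convergence. The limit defining the \emph{specific entropy} $\cE$ is a supremum, and $\cE$ is weakly lower semicontinuous.

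Let $\Semi_t\P$ be obtained by moving the points of $\P$ along independent Brownian motions. We give these the generator $\Delta$, which is the normalisation that produces the factor $2t$ below. The main result of \cite{EHJM} is
\begin{equation}\label{eq:old}
\W^2(\Semi_t\P,\R)-\W^2(\P,\R)\le 2t\big[\cE(\R)-\cE(\Semi_t\P)\big].
\end{equation}
It is proved there for $\P,\R$ at finite distance in the $\W$-closure of $D(\cE)=\{\cE<\infty\}$.

\subsection{The dimensional EVI and its consequences}

For $m>0$ put
\[
\Phi_m(a)=m\big(1-e^{-a/m}\big).
\]
This function increases in $a$ and in $m$, and $\Phi_m(a)<\min(a,m)$ for real $a\ne0$. We set $\Phi_m(-\infty)=-\infty$, and $\Phi_m(a-b)=m$ whenever $a=+\infty$.

\begin{thm}\label{thm:free}
Let $d\ge1$ and let $\P,\R\in\Ps$ satisfy $\W(\P,\R)<\infty$. Then, for all $t>0$,
\begin{equation}\label{eq:free}
\W^2(\Semi_t\P,\R)-\W^2(\P,\R)\le 2\int_0^t\Phi_d\big(\cE(\R)-\cE(\Semi_s\P)\big)ds\le 2t\,\Phi_d\big(\cE(\R)-\cE(\Semi_t\P)\big).
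\end{equation}
No continuous function $\Psi\le\Phi_d$ other than $\Phi_d$ can take its place in either bound, even for $\P,\R\in D(\cE)$. In particular, the dimension $d$ is optimal.
\end{thm}

In the language of \cite{EKS}, the flow satisfies $\mathrm{EVI}_{0,d}$, while \eqref{eq:old} is $\mathrm{EVI}_{0,\infty}$. For instance, the bound $\cE(\Semi_t\P)-\cE(\R)\le \W^2(\P,\R)/2t$ implied by \eqref{eq:old} improves to $d\log(1+\W^2(\P,\R)/2dt)$.

We now let the particles interact.

\begin{defi}
An \emph{interaction} is a translation invariant real function $H$ on finite simple configurations with the following properties. It vanishes on configurations with at most one point. The functions $H_k(x_1,\dots,x_k)=H(\sum_i\delta_{x_i})$ are continuous. For some \emph{range} $r\in(0,\infty)$, the local energy $h(x,\xi)=H(\xi+\delta_x)-H(\xi)$ does not change when a point at distance greater than $r$ from $x$ is added to $\xi$.

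We call $H$ \emph{$\lambda$-convex} if every $H_k$ extends to $(\IR^d)^k$ in such a way that $H_k-\frac\lambda2|\cdot|^2$ is convex. In that case $H$ also denotes the extension.
\end{defi}

For $\lambda$-convex $H$, the specific energy $\cH(\P)=\lim_n n^{-d}\int H\,d\P_{\Lambda_n}$ exists and is bounded on $\Ps$; see Section \ref{sec:prelim}. The \emph{specific free energy} is $\cF=\cE+\cH$, and the dynamics is
\begin{equation}\label{eq:SDE}
dX_i=-\nabla_xh\Big(X_i,\sum_{j\ne i}\delta_{X_j}\Big)dt+\sqrt2\,dB_i .
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge1$ and let $H$ be a $\lambda$-convex interaction. For every $\P\in\Ps$, the system \eqref{eq:SDE} has a stationary solution started from $\P$, in the sense of Definition \ref{def:sol}. The law $\Semi_t\P$ of $\sum_i\delta_{X_i(t)}$ does not depend on the choice of this solution, and $(\Semi_t)_{t\ge0}$ is a semigroup along which $\cF$ does not increase. If $\W(\P,\R)<\infty$, then $\W(\Semi_t\P,\Semi_t\R)\le e^{-\lambda t}\W(\P,\R)$ and
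\begin{equation}\label{eq:main}
e^{\lambda t}\W^2(\Semi_t\P,\R)-\W^2(\P,\R)\le2\int_0^te^{\lambda s}\Big[\cH(\R)-\cH(\Semi_s\P)+\Phi_d\big(\cE(\R)-\cE(\Semi_s\P)\big)\Big]ds .
\end{equation}
For every such $H$, the function $\Phi_d$ is optimal in the sense of Theorem \ref{thm:free}.
\end{thm}

Theorem \ref{thm:free} is the case $H=0$. Since $\Phi_d(a)\le a$ and $\cF$ does not increase, the curve $\P_t=\Semi_t\P$ satisfies the usual $\mathrm{EVI}_\lambda$,
\begin{equation}\label{eq:EVIlambda}
e^{\lambda t}\W^2(\P_t,\R)-\W^2(\P,\R)\le2\big[\cF(\R)-\cF(\P_t)\big]\int_0^te^{\lambda s}ds,
\end{equation}
for all $\R$ with $\cF(\R)<\infty$ and $\W(\P,\R)<\infty$. So \eqref{eq:SDE} is the gradient flow of $\cF$. No high temperature condition is needed, and models with a phase transition are included; see Example \ref{ex:WR}.

The hypothesis on $H$ cannot be weakened. The definition of $\cF$ for a general interaction is given in Section \ref{sec:int}.

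\begin{thm}\label{thm:converse}
Let $H$ be an interaction and $\lambda\in\IR$. If $d=1$, assume that each $H_k$ extends to a $C^1$ function on $\IR^k$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H$ is $\lambda$-convex.
\item $\cF$ is $\W$-lower semicontinuous, and for every $\P$ with $\cF(\P)<\infty$ there is a curve $(\P_t)_{t>0}$ that satisfies \eqref{eq:EVIlambda} and tends to $\P$ in $\W$ as $t\to0$.
\item $\cF$ is $\lambda$-convex along every $\W$-geodesic in $\Ps$.
\end{enumerate}
If $H$ is given by a nonzero pair potential, these statements fail for every $\lambda$.
\end{thm}

Our results do not cover infinite range, nor singular interactions on the line. Theorem \ref{thm:converse} also says nothing against notions of gradient flow weaker than the EVI.

For free particles, Theorem \ref{thm:free} sharpens the other main results of \cite{EHJM}. Let $\cI$ be the specific Fisher information, recalled in Section \ref{sec:Fisher}.

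\begin{thm}\label{thm:ineq}
Let $H=0$ and $\P,\R\in\Ps$.
\begin{enumerate}
\item The function $e^{-\cE/d}$ is concave along every $\W$-geodesic in $\Ps$.
\item If $\W(\P,\R)$, $\cE(\R)$ and $\cI(\P)$ are finite, then
\[
\cE(\P)-\cE(\R)\le d\log\Big(1+\frac1d\,\W(\P,\R)\sqrt{\cI(\P)}\Big).
\]
\item For $t>0$ we have $1/\cI(\Semi_t\P)\ge1/\cI(\P)+2t/d$. If $\cE(\P)<\infty$, then
\[
\cE(\P)-\cE(\Semi_t\P)=\int_0^t\cI(\Semi_s\P)\,ds,
\]
and $t\mapsto e^{-2\cE(\Semi_t\P)/d}$ is concave.
\end{enumerate}
\end{thm}

Corollary 1.6 of \cite{EHJM} gives $\cE(\Semi_t\P)\to0$ when $\P\in\overline{D(\cE)}$ and $\W(\P,\Poi)<\infty$. We find the exact condition for this convergence, and we show that finite distance implies convergence in $\W$ itself. For $\xi\sim\P$ let $N=\xi(\Lambda_1)$, and let $Z=\lim_nn^{-d}\xi(\Lambda_n)$ be the sample intensity.

\begin{thm}\label{thm:long}
Let $\P,\R\in\Ps$.
\begin{enumerate}
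\item For any $\lambda$-convex $H$ and any $t>0$, the conditions $\IE[N\log N]<\infty$, $\P\in\overline{D(\cE)}$ and $\cE(\Semi_t\P)<\infty$ are equivalent.
\item If $H=0$ and $\IE[N\log N]<\infty$, then $\cE(\Semi_t\P)\downarrow\IE[Z\log Z]$ as $t\to\infty$. Thus $\cE(\Semi_t\P)\to0$ if and only if $\IE[N\log N]<\infty$ and $Z=1$ almost surely.
\item If $H=0$, then $\W(\Semi_t\P,\Semi_t\R)\to0$ if and only if $\W(\P,\R)<\infty$. In particular, $\W(\Semi_t\P,\Poi)\to0$ whenever $\W(\P,\Poi)<\infty$.
\end{enumerate}
\end{thm}

We end with a word on the proof of Theorem \ref{thm:main}. Following \cite{EHJM}, we pass to a box, condition on the number of points, and apply a Euclidean EVI. This requires two configurations with equally many points, which \cite{EHJM} obtains by inserting points near the boundary. We instead delete each matched pair that is not contained in the box. A colouring argument shows that this raises the entropy by $o(n^d)$ at most, whichever points are deleted. The dimension term survives the average over the number of points because $\Phi_m(a)$ is jointly concave and homogeneous in $(m,a)$. Finally, semiconvexity and finite range force the drift to be bounded, which lets us compare the finite and infinite dynamics without any moment assumption.

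\subsection{Relation to earlier work}

The closest work is \cite{EHJM}, from which we take the distance and the scheme of lifting inequalities from boxes. The dimensional EVI and the concavity of $e^{-\ent/m}$ in finite dimension are due to Erbar, Kuwada and Sturm \cite{EKS}, and go back to McCann's computation \cite{McC}. Deriving convexity from an EVI follows Daneri and Savar\'e \cite{DS}. Recovering a Hessian bound from concentrated test measures is in the spirit of von Renesse and Sturm \cite{vRS}. Theorem \ref{thm:ineq}(3) is the point process form of de Bruijn's identity and of inequalities of Stam \cite{Sta} and Costa \cite{Cos}.

For interacting systems, Herry and Lebl\'e \cite{HL} prove a dimension-free EVI per volume for lattice spins on compact manifolds. Huesmann and M\"uller \cite{HM} treat stationary processes on the line in a different metric, built from gaps. Birth-and-death dynamics in a non-local geometry are studied in \cite{HS,EHS}. The results of Erbar and Huesmann \cite{EH} and Suzuki \cite{Suz} concern entropies and distances that are not normalised by volume. Infinite gradient systems with pair potentials were constructed by Lang \cite{Lan} and Fritz \cite{Fri}.

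Weak convergence of independent particles to a mixed Poisson process is classical \cite{Sto}. The proof of Theorem \ref{thm:long}(3) uses a simple case of the asymptotics of Chen and Niles-Weed \cite{CNW}.

\subsection{Organisation}
Section \ref{sec:prelim} collects the tools for passing from boxes to the whole space. Section \ref{sec:dyn} constructs the dynamics, and Section \ref{sec:EVI} proves the EVI. Section \ref{sec:cons} contains the consequences and the optimality statements.

\section{Stationary families and infinite volume limits}\label{sec:prelim}

\subsection{Palm averages}
A \emph{stationary family} is a random countable family of marked points $x_i\in\IR^d$ such that the marked point process is stationary and $\sum_i\delta_{x_i}$ has intensity one. Any quantity $f_i$ computed in a translation invariant way from the family, as seen from its $i$-th member, is again called a \emph{mark}. We call $z_i$ a \emph{position} if $z_i-x_i$ is a mark. A stationary matching is thus a stationary family with a position $y_i$.

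We write $\av f=\IE\sum_{x_i\in\Lambda_1}f_i$. This is the expectation under a probability measure, the Palm measure. For $f,\varphi\ge0$ and any position $z_i$, Campbell's formula gives
\begin{equation}\label{eq:Campbell}
\IE\sum_i\varphi(z_i)f_i=\av f\int\varphi .
\end{equation}
Hence $\sum_i\delta_{z_i}$ has intensity one, and $z_i$ can replace $x_i$ as base point. If $\av{|f|}<\infty$ and $\rho_i\ge0$ is a finite mark, Campbell's formula and dominated convergence give
\begin{equation}\label{eq:bdry}
\IE\sum_{x_i\in\Lambda_n}|f_i|\eins_{\{\dist(x_i,\Lambda_n^c)\le\rho_i\}}\le n^d\big\langle|f|\min(1,2d\rho/n)\big\rangle=o(n^d).
\end{equation}
For a stationary matching, where $y_i=x_i$ is allowed, put
\[
J_n=\{i:\ x_i\in\Lambda_n,\ y_i\in\Lambda_n\}.
\]
By \eqref{eq:bdry} with $\rho_i=|x_i-y_i|$, we have $n^d-o(n^d)\le\IE|J_n|\le n^d$. Throughout, $U_n$ is uniform on $\Lambda_n$ and independent of everything else.

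\subsection{Interactions}\label{sec:int}
By finite range, $h(x,\xi)$ also makes sense for infinite $\xi$. Let $\xi^\tau$ keep each point of $\xi$ independently with probability $\tau$, and set $e(x,\xi)=\int_0^1\IE h(x,\xi^\tau)\,d\tau$. Inserting the points of a finite $\xi$ in random order shows that $H(\xi)=\int e(x,\xi-\delta_x)\,\xi(dx)$. We define
\[
\cH(\P)=\av e=\IE\int_{\Lambda_1}e(x,\xi-\delta_x)\,\xi(dx),\qquad\xi\sim\P .
\]
For a general interaction, we set $\cF=\cE+\cH$ if $\cE<\infty$ and $\av{|e|}<\infty$, and $\cF=+\infty$ otherwise.

\begin{lem}\label{lem:force}
Let $H$ be $\lambda$-convex with range $r$, and put $L=3r|\lambda|$. Then $\lambda\le0$, the map $x\mapsto h(x,\xi)$ is $L$-Lipschitz for every $\xi$, and $|h|,|e|\le2rL$.
\end{lem}

\begin{proof}
We have $\lambda\le0$ because $H_1=0$. Fix $x$ and a unit vector $u$, and let $\xi'$ be the part of $\xi$ within distance $2r$ of $x$. The function $g(s)=h(x+su,\xi')$ is $\lambda$-convex. It equals $h(x+su,\xi)$ for $|s|<r$ and vanishes for $|s|>3r$. Since $g'(s)-\lambda s$ is nondecreasing, $|g'(0\pm)|\le3r|\lambda|$. This proves the Lipschitz bound. To bound $h$, restrict $\xi$ to the ball of radius $r$ around $x$ and move $x$ out of range.
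\end{proof}

In particular $|H_k(x)-H_k(x')|\le L\sum_i|x_i-x_i'|$, and $\lambda=0$ occurs only for $H=0$.

\begin{ex}\label{ex:WR}
Let $0\le\varphi\in C_c^2(\IR^d)$ and $f\in C^2([0,\infty))$, with $f(0)=0$, $|f'|\le C$ and $(1+s)f''(s)\ge-C$. Put
\[
H(\xi)=\int f(\varphi*\xi)\,dz-\xi(\IR^d)\int f(\varphi)\,dz .
\]
With $\varphi_i=\varphi(\cdot-x_i)$, the second derivative of $H_k$ in a direction $w$ is
\[
\int f''(\varphi*\xi)\Big(\sum_i\nabla\varphi_i\cdot w_i\Big)^2+f'(\varphi*\xi)\sum_i\nabla^2\varphi_i[w_i,w_i]\,dz .
\]
A nonnegative $C^2$ function satisfies $|\nabla\varphi|^2\le2\|\nabla^2\varphi\|_\infty\varphi$. By Cauchy--Schwarz, $H$ is therefore $\lambda$-convex with $\lambda=-3C\|\nabla^2\varphi\|_\infty\Leb(\supp\varphi)$.

The choice $f(s)=\beta(1-e^{-s})$, for any $\beta>0$, gives the soft Widom--Rowlinson model. It describes one species in a binary gas whose unlike particles repel each other through an even potential $\varphi$. This gas has a phase transition at large activity when $d\ge2$ and $\varphi(0)>0$ \cite{GH}.
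\end{ex}

\subsection{Limits of finite configurations}
Consider a stationary matching with a further position $X_i$ such that $\av{|X-x|}<\infty$. We say that random points $(Y^n_i)_{i\in J_n}$ \emph{follow} $X$ if
\[
\IE\sum_{i\in J_n}|Y_i^n-X_i|^2=o(n^d).
\]
By Cauchy--Schwarz, the same then holds without the square.

\begin{lem}\label{lem:follow}
Let $Y^n$ follow $X$. Put $\xi^n=\sum_{i\in J_n}\delta_{Y^n_i}$, and let $\P'$ be the law of $\sum_i\delta_{X_i}$. Then
\begin{enumerate}[(a)]
\item $\theta_{U_n}\xi^n\to\P'$ in law;
\item $n^{-d}\IE H(\xi^n)\to\cH(\P')$ for every $\lambda$-convex $H$;
\item $\IE\int\dist(z,\Lambda_n)\,\xi^n(dz)=o(n^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The process $\sum_i\delta_{X_i-U_n}$ has law $\P'$. Let $f\ge0$ be Lipschitz with compact support. Integrating over $U_n$ gives
\[
\IE\sum_{i\in J_n}|f(Y_i^n-U_n)-f(X_i-U_n)|\le n^{-d}\|\nabla f\|_{L^1}\IE\sum_{i\in J_n}|Y^n_i-X_i|\to0 .
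\]
By \eqref{eq:bdry}, $\IE\sum_{i\in J_n}f(X_i-U_n)\to\int f$. By \eqref{eq:Campbell}, the indices outside $J_n$ therefore contribute $o(1)$ in expectation. This proves (a).

(b) By Lemma \ref{lem:force} we may take $Y^n_i=X_i$. Let $\rho_i$ be the maximum of $|x_j-x_i|+|y_j-x_i|$ over the finitely many $j$ with $|X_j-X_i|\le r$. If $\dist(x_i,\Lambda_n^c)>\rho_i$, all these $j$ lie in $J_n$. The value of $e$ at $X_i$ is then the same in the finite and in the infinite configuration. Since $e$ is bounded, \eqref{eq:bdry} gives (b).

(c) We have $\dist(Y^n_i,\Lambda_n)\le|Y_i^n-X_i|+|X_i-x_i|\eins_{\{\dist(x_i,\Lambda_n^c)\le|X_i-x_i|\}}$. Apply \eqref{eq:bdry}.
\end{proof}

Part (b) identifies $\cH$ with the limit in the introduction. Applied to both sides of a matching, it gives
\begin{equation}\label{eq:HLip}
|\cH(\P)-\cH(\R)|\le L\,\W(\P,\R)\qquad\text{if }\W(\P,\R)<\infty .
\end{equation}

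\begin{lem}\label{lem:cost}
Let $\q_n$ be random finite counting measures on $\IR^d\times\IR^d$ with marginals $\xi^n,\eta^n$ and expected total mass at most $n^d$. If $\theta_{U_n}\xi^n\to\P$ and $\theta_{U_n}\eta^n\to\R$ in law, with $\P,\R\in\Ps$, then
\[
\W^2(\P,\R)\le\liminf_{n\to\infty}n^{-d}\,\IE\int|x-y|^2d\q_n .
\]
\end{lem}

\begin{proof}
Pass to a subsequence along which the right side converges to $c<\infty$. Let $\bar\q_n$ be the diagonal shift of $\q_n$ by $U_n$. For $f,g\ge0$,
\begin{equation}\label{eq:shiftbound}
\IE\int f(x)g(y-x)\,d\bar\q_n\le n^{-d}\Big(\int f\Big)\,\IE\int g(y-x)\,d\q_n ,
\end{equation}
and the same holds with $f(y)$ in place of $f(x)$. Taking $g=1$ shows that $(\bar\q_n)$ is tight in the vague topology. A limit point $\q$ is a random counting measure. It is stationary, because the total variation distance between the laws of $U_n$ and $U_n+z$ tends to zero.

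By \eqref{eq:shiftbound}, the expected number of pairs of length greater than $K$ with an endpoint in a given bounded set is $O(K^{-2})$, uniformly in $n$. Hence the marginals of $\q$ have laws $\P$ and $\R$. Finally, \eqref{eq:shiftbound} and Fatou's lemma bound the cost of $\q$ by $c$.
\end{proof}

\subsection{Two entropy estimates}
Inside $\ent$ we identify a random configuration with its law. The first estimate is the usual superadditivity argument.

\begin{lem}\label{lem:lower}
If $\theta_{U_n}\xi^n\to\P'\in\Ps$ in law, then $\liminf_nn^{-d}\ent(\xi^n_{\Lambda_n}|\Poi_{\Lambda_n})\ge\cE(\P')$.
\end{lem}

\begin{proof}
Fix $m$. Apply superadditivity to those cubes $u+mz+\Lambda_m$, $z\in\IZ^d$, that lie in $\Lambda_n$, and average over $u\in\Lambda_m$. Together with convexity this gives
\begin{align*}
\ent(\xi^n_{\Lambda_n}|\Poi_{\Lambda_n})&\ge m^{-d}\int_{\Lambda_{n-m}}\ent\big((\theta_u\xi^n)_{\Lambda_m}\big|\Poi_{\Lambda_m}\big)du\\
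&\ge\frac{(n-m)^d}{m^d}\,\ent\big((\theta_{U_{n-m}}\xi^n)_{\Lambda_m}\big|\Poi_{\Lambda_m}\big).
\end{align*}
The last configuration converges in law to $\P'_{\Lambda_m}$, since $\P'$ puts no points on $\partial\Lambda_m$. Use lower semicontinuity and take the supremum over $m$.
\end{proof}

The second estimate replaces the modification procedure of \cite{EHJM}. It allows the deleted points to be chosen in an arbitrary way.

\begin{lem}\label{lem:delete}
Let $\eta=\eta'+\eta''$ be random configurations in $\Lambda_n$, with $\IE\eta(\Lambda_n)<\infty$. For $0<\eps<1$,
\[
\ent(\eta'|\Poi_{\Lambda_n})\le\ent(\eta|\Poi_{\Lambda_n})+\eps n^d+\IE[\eta''(\Lambda_n)]\log(1/\eps).
\]
\end{lem}

\begin{proof}
Assume that the right side is finite. Let $\pi_a$ be the Poisson process of intensity $a$ on $\Lambda_n$, and let $N',N''$ be the numbers of points of $\eta',\eta''$. The measure $\pi_{1-\eps}\otimes\pi_\eps$ arises from $\pi_1$ by colouring the points independently with two colours. Given $\eta$, the colouring $(\eta',\eta'')$ has reference probability $(1-\eps)^{N'}\eps^{N''}$. By the chain rule and nonnegativity of Shannon entropy,
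\[
\ent(\eta'|\pi_{1-\eps})\le\ent\big((\eta',\eta'')|\pi_{1-\eps}\otimes\pi_\eps\big)\le\ent(\eta|\pi_1)-\IE N'\log(1-\eps)-\IE N''\log\eps .
\]
The left side equals $\ent(\eta'|\pi_1)-\eps n^d-\IE N'\log(1-\eps)$.
\end{proof}

\section{Construction and approximation of the dynamics}\label{sec:dyn}

Fix a $\lambda$-convex interaction $H$. For a locally finite family $x=(x_i)$ put $b_i(x)=-\nabla_xh(x_i,\sum_{j\ne i}\delta_{x_j})$ where this gradient exists, and $b_i(x)=0$ elsewhere. Then $|b_i|\le L$, and $b_i$ depends only on the points within distance $2r$ of $x_i$. If $x,x'\in(\IR^d)^k$ are points of differentiability of $H_k$, then
\begin{equation}\label{eq:mono}
(b(x)-b(x'))\cdot(x-x')\le-\lambda|x-x'|^2 .
\end{equation}

Let $(\cG_t)$ be a complete filtration and $(x_i,y_i)$ a $\cG_0$-measurable stationary matching. Let $B_i$ be independent standard $(\cG_t)$-Brownian motions. For a finite $\cG_0$-measurable index set $J$, write $x_J=(x_i)_{i\in J}$. The \emph{finite system}
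\begin{equation}\label{eq:finite}
dY_i=b_i(Y_J)\,dt+\sqrt2\,dB_i,\qquad Y_i(0)=x_i,\qquad i\in J,
\end{equation}
has a unique strong solution, because its drift is bounded and measurable \cite{Ver}. We denote the solution for $J=J_n$ by $Y^n$.

\begin{defi}\label{def:sol}
An \emph{approximate solution} is a family of adapted processes
\[
X_i(t)=x_i+\sqrt2B_i(t)+\int_0^t\beta_i(s)\,ds,\qquad|\beta_i|\le L,
\]
such that the matching, marked with the paths $B_i$ and $X_i-x_i$, is stationary. Its \emph{defect} is
\[
\Delta_T(X)=\Big\langle\int_0^T|\beta(s)-b(X(s))|^2ds\Big\rangle .
\]
It is a \emph{stationary solution} of \eqref{eq:SDE} if $\Delta_T(X)=0$ for all $T$.
\end{defi}

By Girsanov's theorem, finitely many of the $X_i(s)$, or of the $Y_i(s)$, have an absolutely continuous joint law given $\cG_0$, for each $s>0$. So almost surely, for almost every $s$, the function $H_{|J|}$ is differentiable at $X_J(s)$ for all finite $J$, and likewise for $Y$. This justifies our uses of \eqref{eq:mono}.

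Fix $T$ and put $D_i=LT+\sqrt2\max_{t\le T}|B_i(t)|$. Call $j$ a \emph{neighbour} of $i$ if $|x_i-x_j|\le2r+D_i+D_j$. Up to time $T$, only the neighbours of $i$ enter $b_i(X)$. There are finitely many of them, since for each $K$ the expected number of $j$ with $|x_j|\le K+D_j$ is a constant times $\av{(K+D)^d}<\infty$. Let $\rho_i$ be the maximum of $|x_j-x_i|+|y_j-x_i|$ over the neighbours $j$ of $i$, including $i$ itself.

\begin{lem}\label{lem:stab}
For every approximate solution $X$ and all $t\le T$,
\[
\limsup_{n\to\infty}n^{-d}\,\IE\sum_{i\in J_n}|X_i(t)-Y_i^n(t)|^2\le e^{(1+2|\lambda|)T}\Delta_T(X).
\]
In particular, if $X$ is a stationary solution, then $Y^n(t)$ follows $X(t)$.
\end{lem}

\begin{proof}
Write $J=J_n$. The difference $X_J-Y^n$ is Lipschitz in time, and \eqref{eq:mono} gives
\[
\frac d{ds}|X_J-Y^n|^2\le(1+2|\lambda|)\,|X_J-Y^n|^2+\sum_{i\in J}|\beta_i-b_i(X_J)|^2 .
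\]
If $\dist(x_i,\Lambda_n^c)>\rho_i$, all neighbours of $i$ lie in $J$, so $b_i(X_J)=b_i(X)$. Each of the other terms in the sum is at most $4L^2$, and their expected number is $o(n^d)$ by \eqref{eq:bdry}. Gronwall's lemma gives the claim.
\end{proof}

\begin{prop}\label{prop:dyn}
Every stationary matching admits a stationary solution, on an extension of the probability space. The law $\Semi_t\P$ of $\sum_i\delta_{X_i(t)}$ depends only on the law $\P$ of $\sum_i\delta_{x_i}$. Moreover $\Semi_{t+s}=\Semi_t\Semi_s$,
\begin{equation}\label{eq:cont}
\W(\Semi_t\P,\P)\le Lt+\sqrt{2dt},\qquad\text{and}\qquad\W(\Semi_t\P,\Semi_t\R)\le e^{-\lambda t}\W(\P,\R).
\end{equation}
\end{prop}

\begin{proof}
Add to $\cG_0$ independent uniform shifts of the grids of side $m$, one for each $m\in\IN$. Group the indices according to the cell of the $m$-th grid that contains $x_i$, and solve \eqref{eq:finite} in each group. This defines jointly stationary approximate solutions $X^m$. We have $\beta_i=b_i(X^m)$ unless $i$ has a neighbour in another cell. Hence
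\[
\Delta_T(X^m)\le4L^2T\,\av{\min(1,2d\rho/m)}\to0 .
\]
Now apply Lemma \ref{lem:stab}, with $y=x$, to $X^m$ and $X^{m'}$. As both are compared with the same $Y^n$,
\[
\av{|X^m(t)-X^{m'}(t)|^2}\le2e^{(1+2|\lambda|)T}\big(\Delta_T(X^m)+\Delta_T(X^{m'})\big).
\]
The paths $X^m_i-\sqrt2B_i$ are $L$-Lipschitz. So a subsequence converges almost surely, for every $i$ and locally uniformly in time, to an approximate solution $X$. The gradient of a semiconvex function is continuous on the set where it exists. Applied to the finitely many neighbours of $i$, this shows that $b_i(X^m(s))\to b_i(X(s))$ for almost every $s$. By dominated convergence, $X$ has defect zero.

For any stationary solution, Lemmas \ref{lem:stab} and \ref{lem:follow}(a), with $y=x$, identify the law at time $t$ as the limit of the laws of $\theta_{U_n}\sum_{i\in J_n}\delta_{Y^n_i(t)}$. These depend only on $\P$. A stationary solution restarted at time $s$ is again one, which gives the semigroup property.

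The first bound in \eqref{eq:cont} comes from matching $x_i$ with $X_i(t)$. For the second, take a stationary matching of $\P$ and $\R$. Solve \eqref{eq:finite} on $J_n$ from the $x_i$ and from the $y_i$, with the same Brownian motions. By \eqref{eq:mono}, the squared distance between the two solutions at time $t$ is at most $e^{-2\lambda t}\sum_{i\in J_n}|x_i-y_i|^2$. Since $J_n$ is symmetric in $x$ and $y$, Lemmas \ref{lem:stab} and \ref{lem:follow}(a) apply to both. Conclude with Lemma \ref{lem:cost}.
\end{proof}

\section{The dimensional Evolution Variational Inequality}\label{sec:EVI}

\subsection{A fixed number of particles}
On $\IR^m$, let $W_2$ be the Wasserstein distance and $\ent(\mu)$ the entropy relative to Lebesgue measure. The next lemma combines standard Euclidean results.

\begin{lem}\label{lem:euclid}
Let $V:\IR^m\to\IR$ be bounded, Lipschitz and $\lambda$-convex. Let $\mu_t$ be the law at time $t$ of the solution of $dY=-\nabla V(Y)dt+\sqrt2\,dB$, and let $\mu_0$ and $\nu$ have compact support. Then $\ent(\mu_t)+\int Vd\mu_t$ is nonincreasing, it is finite for $t>0$, and
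\[
e^{\lambda t}W_2^2(\mu_t,\nu)-W_2^2(\mu_0,\nu)\le2\int_0^te^{\lambda s}\Big[\int V\,d(\nu-\mu_s)+\Phi_m\big(\ent(\nu)-\ent(\mu_s)\big)\Big]ds .
\]
\end{lem}

\begin{proof}
The Wasserstein gradient flow of $\ent+\int V$ started at $\mu_0$ solves the Fokker--Planck equation \cite[Theorem 11.2.8]{AGS}. For bounded coefficients, every probability solution of this equation consists of the time marginals of a weak solution of the SDE \cite[Theorem 2.6]{Fig}. Hence $(\mu_t)$ is this gradient flow, which gives the first two claims. The curve is continuous at $0$ and locally absolutely continuous on $(0,\infty)$. Writing $\mu_s=\varrho_s\Leb$, its velocity $-\nabla\varrho_s/\varrho_s-\nabla V$ lies in $L^2(\mu_s)$ for almost every $s$.

Let $T_s$ be the optimal map from $\mu_s$ to $\nu$. By \cite[Theorem 8.4.7]{AGS}, for almost every $s$,
\[
\frac12\frac d{ds}W_2^2(\mu_s,\nu)=\int\Big(\frac{\nabla\varrho_s}{\varrho_s}+\nabla V\Big)\cdot(T_s-\mathrm{id})\,d\mu_s .
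\]
By $\lambda$-convexity, the contribution of $\nabla V$ is at most $\int Vd(\nu-\mu_s)-\frac\lambda2W_2^2(\mu_s,\nu)$.

Suppose that $a=\ent(\nu)-\ent(\mu_s)$ is finite, and let $(\mu^\sigma)$ be the geodesic from $\mu_s$ to $\nu$. The field $\nabla\varrho_s/\varrho_s$ lies in the subdifferential of $\ent$ at $\mu_s$ \cite[Theorem 10.4.6]{AGS}, and $e^{-\ent/m}$ is concave along geodesics in $\IR^m$ \cite{EKS}. Therefore
\[
\sigma\int\frac{\nabla\varrho_s}{\varrho_s}\cdot(T_s-\mathrm{id})\,d\mu_s\le\ent(\mu^\sigma)-\ent(\mu_s)\le-m\log\big(1-\sigma+\sigma e^{-a/m}\big).
\]
Dividing by $\sigma$ and letting $\sigma\to0$ bounds the integral by $\Phi_m(a)$. Multiply the resulting differential inequality by $e^{\lambda s}$ and integrate. If $\ent(\nu)=\infty$, approximate $\nu$ by mollification and use $\Phi_m\le m$.
\end{proof}

\subsection{A random number of particles}
Fix a stationary matching $(x_i,y_i)$ of $\P$ and $\R$ with finite cost, and put
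\[
\xi^n_s=\sum_{i\in J_n}\delta_{Y_i^n(s)},\qquad\eta^n=\sum_{i\in J_n}\delta_{y_i},\qquad p_k=\mathbb P(|J_n|=k).
\]
Given $|J_n|=k$, list $J_n$ in uniformly random order. Let $\mu^k_s$ and $\nu^k$ be the conditional laws of the vectors $(Y^n_i(s))_i$ and $(y_i)_i$. Sums over $k$ run over those $k\ge1$ with $p_k>0$.

Lemma \ref{lem:euclid} applies to $\mu_s^k$ and $\nu^k$, with $V=H_k$ and $m=dk$. We multiply by $p_k$ and sum, which is allowed because the $k$-th integrand is bounded above by a constant times $k$. Since $\sum_kp_kW_2^2(\mu_0^k,\nu^k)\le n^d\av{|x-y|^2}$, we obtain
\begin{equation}\label{eq:box}
\frac{e^{\lambda t}}{n^d}\sum_kp_kW_2^2(\mu_t^k,\nu^k)-\av{|x-y|^2}\le2\int_0^te^{\lambda s}\Big[\frac{\IE H(\eta^n)-\IE H(\xi^n_s)}{n^d}+G_n(s)\Big]ds,
\end{equation}
where
\[
G_n(s)=n^{-d}\sum_kp_k\Phi_{dk}\big(\ent(\nu^k)-\ent(\mu^k_s)\big)\le d .
\]

\begin{lem}\label{lem:entropy}
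Suppose that $\cE(\R)<\infty$, and let $s>0$. Then $A_n(s)=n^{-d}\sum_kp_k(\ent(\nu^k)-\ent(\mu^k_s))$ is well defined in $[-\infty,\infty)$, and
\[
G_n(s)\le\Phi_d(A_n(s)),\qquad\limsup_{n\to\infty}A_n(s)\le\cE(\R)-\cE(\Semi_s\P).
\]
\end{lem}

\begin{proof}
The configuration $\eta^n$ is obtained from $\sum_{y_i\in\Lambda_n}\delta_{y_i}$ by deleting $o(n^d)$ points on average. By Lemma \ref{lem:delete}, $\ent(\eta^n|\Poi_{\Lambda_n})$ is finite and
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}n^{-d}\ent(\eta^n|\Poi_{\Lambda_n})\le\cE(\R).
\end{equation}

The points of $\xi_s^n$ may leave $\Lambda_n$, so we use as reference the Poisson process $\pi$ on $\IR^d$ with intensity $g=e^{-\dist(\cdot,\Lambda_n)}$. Put $\gamma=g/\int g$, and let $c$ be the relative entropy of the law of $|J_n|$ with respect to the Poisson law of mean $\int g$. Conditioning on the number of points gives
\[
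\ent(\xi^n_s|\pi)=c+\sum_kp_k\ent(\mu^k_s|\gamma^{\otimes k}),\qquad\ent(\eta^n|\pi)=c+\sum_kp_k\ent(\nu^k|\gamma^{\otimes k}).
\]
The second expression is finite, since it equals $\ent(\eta^n|\Poi_{\Lambda_n})+\int_{\Lambda_n^c}g$, and $\int_{\Lambda_n^c}g=O(n^{d-1})$. Subtracting and expanding $\log\gamma$, we find
\[
n^dA_n(s)=\ent(\eta^n|\pi)-\ent(\xi^n_s|\pi)+\IE\int\dist(z,\Lambda_n)\,\xi^n_s(dz).
\]
The last term is $o(n^d)$ by Lemmas \ref{lem:stab} and \ref{lem:follow}(c). Restriction to $\Lambda_n$ does not increase relative entropy, so Lemmas \ref{lem:follow}(a) and \ref{lem:lower} give $\liminf_nn^{-d}\ent(\xi^n_s|\pi)\ge\cE(\Semi_s\P)$. With \eqref{eq:upper}, this proves the bound on $A_n$.

For the bound on $G_n$, note that
\[
\Phi_m(a)=\inf_{\kappa>0}\big[\kappa a+m(1-\kappa+\kappa\log\kappa)\big],\qquad1-\kappa+\kappa\log\kappa\ge0 .
\]
Since $\sum_kkp_k\le n^d$, we get $G_n(s)\le\kappa A_n(s)+d(1-\kappa+\kappa\log\kappa)$ for every $\kappa>0$. Take the infimum over $\kappa$.
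\end{proof}

\subsection{Passing to the whole space}

\begin{proof}[Proof of Theorems \ref{thm:free} and \ref{thm:main}]
Optimality of $\Phi_d$ is proved in Section \ref{sec:opt}. In view of Proposition \ref{prop:dyn}, it remains to prove \eqref{eq:main} and the monotonicity of $\cF$.

We let $n\to\infty$ in \eqref{eq:box}. Optimal couplings of $\mu_t^k$ and $\nu^k$, mixed with the weights $p_k$, give a random matching between copies of $\xi_t^n$ and $\eta^n$. By Lemmas \ref{lem:follow}(a) and \ref{lem:cost},
\[
\W^2(\Semi_t\P,\R)\le\liminf_{n\to\infty}n^{-d}\sum_kp_kW_2^2(\mu_t^k,\nu^k).
\]
The bracket in \eqref{eq:box} is at most $4rL+d$. Its energy part converges to $\cH(\R)-\cH(\Semi_s\P)$ by Lemma \ref{lem:follow}(b). Also $\limsup_nG_n(s)\le\Phi_d(\cE(\R)-\cE(\Semi_s\P))$. This follows from Lemma \ref{lem:entropy} if $\cE(\R)<\infty$, and from $G_n\le d$ otherwise. Apply Fatou's lemma and take the infimum over matchings to get \eqref{eq:main}.

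For monotonicity, assume $\cE(\P)<\infty$ and take $y=x$, so that $\nu^k=\mu_0^k$. The first claim of Lemma \ref{lem:euclid} gives
\[
A_n(t)+n^{-d}\big(\IE H(\eta^n)-\IE H(\xi_t^n)\big)\ge0 .
\]
In the limit this is $\cF(\Semi_t\P)\le\cF(\P)$. For $H=0$, monotonicity gives the second inequality in \eqref{eq:free}.
\end{proof}

Lower semicontinuity of $\cE$, monotonicity of $\cF$, \eqref{eq:HLip} and \eqref{eq:cont} also show that, for every $\P\in\Ps$,
\begin{equation}\label{eq:attime0}
\cE(\Semi_t\P)\to\cE(\P)\quad\text{and}\quad\cH(\Semi_t\P)\to\cH(\P)\qquad\text{as }t\to0 .
\end{equation}

\section{Consequences and optimality}\label{sec:cons}

\subsection{Convexity along geodesics}

\begin{prop}\label{prop:convex}
Let $H$ be $\lambda$-convex and let $(\P_\sigma)_{\sigma\in[0,1]}$ be a geodesic with $\cE(\P_0)$ or $\cE(\P_1)$ finite. Let $0<\sigma<1$, $\omega_0=1-\sigma$ and $\omega_1=\sigma$. Then $\cE(\P_\sigma)<\infty$ and
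\begin{equation}\label{eq:convex}
\frac\lambda2\omega_0\omega_1\W^2(\P_0,\P_1)\le\sum_{j=0,1}\omega_j\Big[\cH(\P_j)-\cH(\P_\sigma)+\Phi_d\big(\cE(\P_j)-\cE(\P_\sigma)\big)\Big].
\end{equation}
\end{prop}

\begin{proof}
By the triangle inequality, every $\Q\in\Ps$ satisfies
\begin{equation}\label{eq:tri}
\omega_0\W^2(\Q,\P_0)+\omega_1\W^2(\Q,\P_1)\ge\omega_0\omega_1\W^2(\P_0,\P_1),
\end{equation}
with equality for $\Q=\P_\sigma$. Apply \eqref{eq:main} with $\P=\P_\sigma$ and $\R=\P_j$, multiply by $\omega_j$, and add. The resulting left side is at least $(e^{\lambda t}-1)\omega_0\omega_1\W^2(\P_0,\P_1)$. Divide by $2t$ and let $t\to0$, using \eqref{eq:attime0}. This gives \eqref{eq:convex}, whose right side would be $-\infty$ if $\cE(\P_\sigma)$ were infinite.
\end{proof}

For $H=0$, inequality \eqref{eq:convex} reads $e^{-\cE(\P_\sigma)/d}\ge\omega_0e^{-\cE(\P_0)/d}+\omega_1e^{-\cE(\P_1)/d}$. This is trivial when both endpoints have infinite entropy. Applying it to subsegments proves Theorem \ref{thm:ineq}(1).

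\subsection{Perturbed lattices and optimality}\label{sec:opt}
Let $\ell\in\IN$ and $M=\ell^d$. Let $a_1,\dots,a_M$ be distinct modulo $\ell\IZ^d$, and put $A=\{a_1,\dots,a_M\}+\ell\IZ^d$. We assume that $A+z=A$ only for $z\in\ell\IZ^d$. For $\eps>0$ and $v\in(\IR^d)^M$ with $\sum_jv_j=0$, let $\P^{v,\eps}\in\Ps$ be the law of
\[
\sum_{j\le M}\ \sum_{u\in\ell\IZ^d}\delta_{U+u+a_j+v_j+\eps\zeta_{j,u}} .
\]
Here $U$ is uniform on $\IR^d/\ell\IZ^d$, the $\zeta_{j,u}$ are uniform on $\Lambda_1$, and all are independent. For $\ell=1$ this is a version of the perturbed grid in \cite{EHJM}.

\begin{lem}\label{lem:lattice}
There is $\delta>0$ such that, whenever $|v|,|v'|,\eps,\eps'\le\delta$,
\[
\cE(\P^{v,\eps})=1-d\log\eps,\qquad\W^2(\P^{v,\eps},\P^{v',\eps'})=\frac{|v-v'|^2}M+\frac d{12}(\eps-\eps')^2 .
\]
In particular, line segments in $(v,\eps)$ give geodesics.
\end{lem}

\begin{proof}
Given $U$, the process has one uniform point in each of a family of disjoint cubes of side $\eps$, and $n^d+O(n^{d-1})$ of these cubes meet $\Lambda_n$. On the union of these cubes and $\Lambda_n$, it is a Poisson process conditioned on an event of probability $\exp(-n^d(1-d\log\eps)+O(n^{d-1}))$. Convexity of the entropy gives $\cE\le1-d\log\eps$.

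For the reverse bound, split the range of $U$ into finitely many cubes of side at most $\alpha$. Each of them forces exactly one point into each of a fixed family of cubes of side $\eps+\alpha$, with no points elsewhere. For small $\alpha$, the law $\P^{v,\eps}_{\Lambda_n}$ is therefore carried by an event of Poisson probability at most $\exp(-n^d(1-d\log(\eps+\alpha))+O(n^{d-1}))$. Hence $\cE\ge1-d\log(\eps+\alpha)$, and we let $\alpha\to0$.

Using the same $U$ and $\zeta$ for both processes gives the upper bound on $\W^2$. For the lower bound, take any stationary matching. Attach to its two marginals, conditionally independently, their shifts $U,U'$, labels $j$ and variables $\zeta,\zeta'$. This preserves stationarity. The variable $z=U'-U$ is shift invariant, and each of the two labelled processes is ergodic. Conditioning on $z$ thus leaves their laws unchanged, and we may assume that $z$ is deterministic. Let $s$ be the minimal distance between points of $A$.

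Suppose first that $\dist(z,\ell\IZ^d)\ge s/4$. By compactness and the assumption on $A$, some $a_j$ has distance at least $c$ from $A+z$, where $c>0$ depends only on $A$. The cost is then at least $M^{-1}(c-(2+\sqrt d)\delta)^2$, which exceeds the claimed value if $\delta$ is small.

Otherwise choose a representative with $|z|<s/4$. For small $\delta$, the point of the second process nearest to a given point of the first is the one attached to the same site, shifted by $z$. So the cost is at least
\[
\frac1M\sum_j\IE\big|z+v_j'-v_j+\eps'\zeta_j'-\eps\zeta_j\big|^2\ge\frac1M\sum_j|z+v'_j-v_j|^2+\frac d{12}(\eps-\eps')^2,
\]
where $(\zeta_j,\zeta_j')$ is some coupling of two uniform variables on $\Lambda_1$. Since $\sum_j(v_j'-v_j)=0$, the right side is smallest for $z=0$.
\end{proof}

\begin{proof}[Proof of the optimality of $\Phi_d$]
Suppose that \eqref{eq:main}, or for $H=0$ the last bound in \eqref{eq:free}, holds on $D(\cE)$ with a continuous $\Psi\le\Phi_d$. The proof of Proposition \ref{prop:convex} then gives \eqref{eq:convex} with $\Psi$, along geodesics in $D(\cE)$.

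Fix $a\ne0$ and put $\alpha_0=e^{-a/d}$. Choose $\alpha_1>0$ and $\sigma\in(0,1)$ with $\omega_0\alpha_0+\omega_1\alpha_1=1$. Take $A=\IZ^d$ and the geodesic from $\P^{0,\alpha_0\eps}$ to $\P^{0,\alpha_1\eps}$, which passes through $\P^{0,\eps}$ at time $\sigma$. The entropy differences in \eqref{eq:convex} are $-d\log\alpha_j$. As $\eps\to0$, the distance tends to zero, and so do the energy differences by \eqref{eq:HLip}. Since $\Phi_d(-d\log\alpha)=d(1-\alpha)$, we obtain
\[
0\le\omega_0\Psi(a)+\omega_1d(1-\alpha_1)=\omega_0\big(\Psi(a)-\Phi_d(a)\big).
\]
Hence $\Psi=\Phi_d$ away from $0$, and at $0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume (i). Then (ii) follows from Theorem \ref{thm:main}, \eqref{eq:HLip} and \eqref{eq:cont}, and (iii) follows from \eqref{eq:convex} and $\Phi_d(a)\le a$.

Conversely, each of (ii) and (iii) implies
\begin{equation}\label{eq:mid}
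\cF(\P_{1/2})\le\tfrac12\cF(\P_0)+\tfrac12\cF(\P_1)-\tfrac\lambda8\W^2(\P_0,\P_1)
\end{equation}
along geodesics on which $\cF$ is finite. Under (ii), this follows by starting the curve at $\P_{1/2}$, combining \eqref{eq:EVIlambda} with \eqref{eq:tri} as before, and using lower semicontinuity as $t\to0$. We deduce (i) from \eqref{eq:mid}.

Fix distinct points $a_1,\dots,a_k$. For large $\ell$, choose $a_{k+1},\dots,a_M$ so that $\{a_1,\dots,a_k\}$ has distance greater than $r+1$ from the rest of $A$. Arrange also that the minimal distance in $A$ is attained by only one pair modulo $\ell\IZ^d$. Then $A$ has no periods outside $\ell\IZ^d$. For small $w\in(\IR^d)^k$ with $\sum_jw_j=0$, put $v=(w,0)$ and $a=(a_1,\dots,a_k)$. By finite range,
\[
\cH(\P^{v,\eps})=M^{-1}\big(\IE H_k(a+w+\eps\zeta)+c_\eps\big),
\]
with $c_\eps$ independent of $w$. Apply \eqref{eq:mid} to the geodesic from $\P^{-v,\eps}$ to $\P^{v,\eps}$. The entropies cancel by Lemma \ref{lem:lattice}, and letting $\eps\to0$ gives
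\begin{equation}\label{eq:three}
H_k(a)\le\tfrac12H_k(a+w)+\tfrac12H_k(a-w)-\tfrac\lambda2|w|^2 .
\end{equation}
Taking two distant points shows that $\lambda\le0$. By translation invariance, \eqref{eq:three} then holds for all small $w$, since subtracting the mean from $w$ does not increase $|w|$. By continuity, $H_k$ is $\lambda$-convex on every segment along which no two points collide.

If $d=1$, a generic segment has finitely many collisions, and the derivative of $H_k$ is continuous across them. This gives (i). If $d\ge2$, the proof of Lemma \ref{lem:force} applies on every line that misses $\xi$. By density of such lines, $h(\cdot,\xi)$ is $L$-Lipschitz off $\xi$. Moving one point at a time shows that $H_k$ is Lipschitz, so it extends continuously to $(\IR^d)^k$. Segments without collisions are dense, so the extension is $\lambda$-convex.

Finally, if $H$ is $\lambda$-convex and comes from a pair potential $V$, then $h(x,k\delta_0)=kV(x)$. By Lemma \ref{lem:force} this is bounded in $k$, so $V=0$.
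\end{proof}

\subsection{Fisher information and the dimensional HWI inequality}\label{sec:Fisher}
In this subsection $H=0$. For a random configuration $\xi$ and an open cube $O$, let $p_k=\mathbb P(\xi(O)=k)$. Let $\mu^k$ be the conditional law of the $k$ points in $O$, listed in random order. Put
\[
I(\xi_O)=\sum_kp_kI(\mu^k),\qquad I(\mu^k)=\sup_{w\in C_c^\infty(O^k;\IR^{dk})}\int\big(2\operatorname{div}w-|w|^2\big)d\mu^k .
\]
The supremum equals $\int_{O^k}|\nabla\varrho|^2/\varrho$ if $\mu^k$ has a density $\varrho$ with $\sqrt\varrho\in W^{1,2}(O^k)$, and $+\infty$ otherwise. As in \cite[Section 5.2]{EHJM}, the specific Fisher information is $\cI(\P)=\limsup_nn^{-d}I(\P_{\Lambda_n})$.

The variational formula shows that $I(\xi_O)$ is convex in the law of $\xi$. It also gives lower semicontinuity under weak convergence to a law with no points on $\partial O$. Furthermore, $I$ is superadditive over disjoint subcubes, by the argument of Carlen \cite{Car}. Indeed, the density on a subcube $O'$ is obtained by integrating out the points in $O\setminus O'$. By joint convexity of $(u,\varrho)\mapsto|u|^2/\varrho$, the quantity $I(\xi_{O'})$ is at most the part of $I(\xi_O)$ that comes from differentiating in the points lying in $O'$.

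These are the only properties used in the proof of Lemma \ref{lem:lower}. Under its hypothesis we therefore have $\liminf_nn^{-d}I(\xi^n_{\Lambda_n})\ge\sup_mm^{-d}I(\P'_{\Lambda_m})$. Taking $\xi^n\sim\P'$ shows that this supremum equals $\cI(\P')$, and that the limit superior defining $\cI$ is a limit. Thus
\begin{equation}\label{eq:Ilower}
\liminf_{n\to\infty}n^{-d}I(\xi^n_{\Lambda_n})\ge\cI(\P').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ineq}(2) and (3)]
Here it is convenient to use reflected motions, as in \cite{EHJM}. Take $y=x$ and $X_i(t)=x_i+\sqrt2B_i(t)$. For $i\in J_n$, fold $X_i(t)$ into $\Lambda_n$ by reflections, and let $\hat\xi^n_t$ be the resulting configuration. Folding moves $X_i(t)$ by at most $2|X_i(t)-x_i|$, and only if $\dist(x_i,\Lambda_n^c)\le|X_i(t)-x_i|$. So the folded points follow $X(t)$ by \eqref{eq:bdry}.

Given the number $k$ of points, their law $\hat\mu_t$ is the Neumann heat flow on $\Lambda_n^k$. By even reflection this is the heat flow on a flat torus, and it satisfies, for $\kappa\in[0,1]$,
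\begin{gather*}
I(\hat\mu_t)\le\kappa^2I(\hat\mu_0)+(1-\kappa)^2\frac{dk}{2t},\qquad W_2(\hat\mu_t,\hat\mu_0)\le t\sqrt{I(\hat\mu_0)},\\
\ent(\hat\mu_0)-\ent(\hat\mu_t)=\int_0^tI(\hat\mu_s)\,ds .
\end{gather*}
The first is Stam's inequality \cite{Sta}, with $0\cdot\infty=0$. The second follows from the continuity equation and the first with $\kappa=1$. The third is de Bruijn's identity.

Average these relations over $k$, the second after squaring, and divide by $n^d$. Let $n\to\infty$ using Lemmas \ref{lem:follow}(a), \ref{lem:cost} and \ref{lem:lower}, the bound \eqref{eq:Ilower}, and Fatou's lemma. After optimising in $\kappa$, we obtain
\begin{equation}\label{eq:threeI}
\frac1{\cI(\Semi_t\P)}\ge\frac1{\cI(\P)}+\frac{2t}d,\qquad\W(\Semi_t\P,\P)\le t\sqrt{\cI(\P)},\qquad\cE(\P)-\cE(\Semi_t\P)\ge\int_0^t\cI(\Semi_s\P)\,ds,
\end{equation}
the last provided that $\cE(\P)<\infty$.

For (2), combine \eqref{eq:free} with the second bound in \eqref{eq:threeI}:
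\[
2dt\big(e^{(\cE(\Semi_t\P)-\cE(\R))/d}-1\big)\le\W^2(\P,\R)-\W^2(\Semi_t\P,\R)\le2t\,\W(\P,\R)\sqrt{\cI(\P)} .
\]
Divide by $2dt$ and let $t\to0$.

For (3), put $i(s)=\cI(\Semi_s\P)$. By \eqref{eq:threeI} this function is nonincreasing and at most $d/2s$. Part (2) and \eqref{eq:threeI} give $\cE(\Semi_s\P)-\cE(\Semi_{s+\tau}\P)\le\tau\,i(s)$ for $s,\tau>0$. Riemann sums yield $\cE(\Semi_s\P)-\cE(\Semi_t\P)\le\int_s^ti$. Letting $s\to0$ and using \eqref{eq:attime0}, we get equality in the last bound of \eqref{eq:threeI}.

Finally, $u(t)=e^{-2\cE(\Semi_t\P)/d}$ has derivative $\frac2d\,iu$ almost everywhere. For $0<s<t$ put $c=1+\frac2d(t-s)i(s)$. The first bound in \eqref{eq:threeI} gives $i(t)\le i(s)/c$ and, after integration, $u(t)\le c\,u(s)$. So $iu$ is nonincreasing and $u$ is concave.
\end{proof}

\subsection{Regularisation and long-time behaviour}

\begin{proof}[Proof of Theorem \ref{thm:long}(1) and (2)]
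For $\xi\sim\P$ and $\ell>0$ put $N_\ell=\xi(\Lambda_\ell)$ and $Z_\ell=\ell^{-d}N_\ell$. Let $\mathsf{poi}$ be the Poisson law of mean $\ell^d$. Stirling's bounds $0\le\log k!-k\log k+k\le1+\frac12\log(1+k)$ give
\begin{equation}\label{eq:Stirling}
\ell^d\,\IE[Z_\ell\log Z_\ell]\le\IE[-\log\mathsf{poi}(N_\ell)]\le\ell^d\,\IE[Z_\ell\log Z_\ell]+1+\log(1+\ell^d).
\end{equation}
The Shannon entropy of $N_\ell$ is at most $1+\log(1+\ell^d)$. Since passing to the number of points does not increase relative entropy,
\[
\ent(\P_{\Lambda_\ell}|\Poi_{\Lambda_\ell})\ge\ell^d\,\IE[Z_\ell\log Z_\ell]-1-\log(1+\ell^d).
\]
Hence $\cE(\P)<\infty$ implies $\IE[N\log N]<\infty$, and Fatou's lemma gives
\begin{equation}\label{eq:Zlower}
\cE(\P)\ge\IE[Z\log Z].
\end{equation}

Next take an independent uniformly shifted grid of side $\ell$, and resample each point of $\xi$ uniformly in its cell. Call the resulting law $\R_\ell$. Given the grid and the counts, this is a Poisson process conditioned on the counts. Convexity of the entropy and \eqref{eq:Stirling} give
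\begin{equation}\label{eq:resample}
\W^2(\P,\R_\ell)\le d\ell^2,\qquad\cE(\R_\ell)\le\IE[Z_\ell\log Z_\ell]+\ell^{-d}\big(1+\log(1+\ell^d)\big).
\end{equation}
If $\IE[N\log N]<\infty$, then $\cE(\R_\ell)<\infty$ for every $\ell$. Letting $\ell\to0$ shows that $\P\in\overline{D(\cE)}$, and \eqref{eq:EVIlambda} with $\R=\R_1$ shows that $\cE(\Semi_t\P)<\infty$.

Conversely, each of these two properties puts $\P$ at finite distance from some $\R\in D(\cE)$. Take a matching of finite cost, and let $M_{z,z'}$ count the pairs with $x_i\in z+\Lambda_1$ and $y_i\in z'+\Lambda_1$, for $z,z'\in\IZ^d$. Choose weights $w_z=ce^{-|z|}$ with sum one. The log-sum inequality and stationarity give
\[
\IE[N\log N]\le\IE\sum_zM_{0,z}\log\frac{M_{0,z}}{w_z}=\IE\sum_zM_{-z,0}\log M_{-z,0}+\IE\sum_zM_{0,z}\big(|z|-\log c\big).
\]
The first term is at most $\IE[N'\log N']$, where $N'=\sum_zM_{-z,0}$ is the number of points of $\R$ in $\Lambda_1$. This is finite because $\cE(\R)<\infty$. The second term is finite because the cost is. This proves (1).

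Now let $H=0$ and $\IE[N\log N]<\infty$. By \eqref{eq:EVIlambda} and \eqref{eq:resample}, $\lim_{t\to\infty}\cE(\Semi_t\P)\le\cE(\R_\ell)$ for every $\ell$. For integer $\ell$, Jensen's inequality bounds $Z_\ell\log Z_\ell$ by an average of copies of $N\log N$. These variables are therefore uniformly integrable, and $\limsup_{\ell\to\infty}\cE(\R_\ell)\le\IE[Z\log Z]$ along the integers. On the other hand, \eqref{eq:bdry} shows that the two marginals of a stationary matching have the same sample intensity. So \eqref{eq:Zlower} gives $\cE(\Semi_t\P)\ge\IE[Z\log Z]$. As $\IE Z=1$, this limit vanishes exactly when $Z=1$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}(3)]
If $\W(\P,\R)=\infty$, then $\W(\Semi_t\P,\Semi_t\R)=\infty$ for all $t$ by \eqref{eq:cont}. Otherwise take a matching of finite cost and put $u_i=y_i-x_i$. By the ergodic theorem, $S_\ell=\ell^{-d}\sum_{x_i\in\Lambda_\ell}u_i$ converges in $L^1$ to an invariant random vector $S$. The configuration is almost surely empty on $\{Z=0\}$, and we read $0/0$ as $0$.

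Shifting all $y_i$ by the invariant vector $-S/Z$ preserves the law $\R$, since $\sum_i\delta_{y_i}$ is conditionally stationary given this vector. The cost stays finite, because $\IE[|S|^2/Z]\le\av{|u|^2}$. We may therefore assume that $S=0$.

We need a Euclidean fact, which is contained in \cite{CNW}. Let $\gamma_t$ be the centred Gaussian law on $\IR^m$ with covariance $2t\,\mathrm{Id}$. If $\alpha$ is centred with compact support and $A,A'\sim\alpha$ are independent, then
\[
W_2^2(\alpha*\gamma_t,\gamma_t)\le4t\,\ent(\alpha*\gamma_t|\gamma_t)\le4t\log\IE e^{A\cdot A'/2t}=O(1/t).
\]
The first step is Talagrand's inequality \cite{Tal}, and the second is Jensen's inequality. Hence, for any compactly supported $\alpha$ and $\alpha'$, the distance $W_2(\alpha*\gamma_t,\alpha'*\gamma_t)$ tends to the distance between their means. It is always at most $W_2(\alpha,\alpha')$.

Group the pairs according to the cell containing $x_i$ in an independent uniformly shifted grid of side $\ell$. For a cell with $k$ pairs, let $\alpha$ and $\alpha'$ be the laws of the vectors $(x_i)$ and $(y_i)$ under a uniformly random ordering. Their means have squared distance $|\sum_iu_i|^2/k$, and $W_2^2(\alpha,\alpha')\le\sum_i|u_i|^2$. Given the matching and the grid, sample from the unique optimal coupling of $\alpha*\gamma_t$ and $\alpha'*\gamma_t$, independently in each cell. This produces a stationary matching of $\Semi_t\P$ and $\Semi_t\R$. By dominated convergence,
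\[
\limsup_{t\to\infty}\W^2(\Semi_t\P,\Semi_t\R)\le\IE\big[|S_\ell|^2/Z_\ell\big].
\]
The variables $|S_\ell|^2/Z_\ell$ tend to zero in probability as $\ell\to\infty$ along the integers. They are bounded by the uniformly integrable averages $\ell^{-d}\sum_{x_i\in\Lambda_\ell}|u_i|^2$. So the right side tends to zero. The last statement follows from $\Semi_t\Poi=\Poi$.
\end{proof}

\section*{List of symbols}
\noindent
\begin{tabular}{ll}
$\W$, $W_2$ & transport distance per volume; Euclidean Wasserstein distance\\
$\cE$, $\cH$, $\cF$, $\cI$ & specific entropy, energy, free energy and Fisher information\\
$H$, $h$, $e$ & interaction; local energy; energy per particle\\
$r$, $L$ & range of $H$; the bound $3r|\lambda|$ on the drift\\
$\Phi_m(a)$ & $m(1-e^{-a/m})$\\
$\av f$ & Palm average of a mark\\
$J_n$, $Y^n$ & matched pairs inside $\Lambda_n$; the finite system on $J_n$\\
$N$, $Z$ & number of points in $\Lambda_1$; sample intensity
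\end{tabular}

\end{document}
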